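\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{subsection}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\LL{{\mathbb L}}
\def\GM{{\mathbb G}_m}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\cD{{\mathcal D}}
\def\cX{{\mathcal X}}
\def\bg{{\mathbf g}}
\def\ord{{\rm ord}}
\def\dv{{\rm div}}

\begin{document}
\title[Composition and the discriminant]{Composition with a morphism and its discriminant, modulo rationally connected fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A. N\'emethi showed in \cite{nem1}, \cite{nem2} how to compute the monodromy zeta function of a composed function $f\circ\bg$, where $\bg=(g_1,g_2)$ is a morphism to the plane, from the discriminant and the Milnor fibration of $\bg$. N\'emethi and Steenbrink \cite{ns} did the same for the Hodge spectrum. Behind these results lies a topological fact: at a normal crossing point of the discriminant, the nearby fiber of $\bg$ does not depend on the way the point is approached. No such argument is available for the motivic Milnor fiber of Denef and Loeser \cite{dl}. Guibert, Loeser and Merle computed it for $f(g_1,\dots,g_p)$ when the $g_j$ have separate variables and either $f$ is non-degenerate \cite{glm1} or $p=2$ \cite{glm3}. With shared variables they treated $g_1+g_2^\ell$ for large $\ell$ \cite{glm2}, and Fichou and Yin \cite{fy} treated further polynomials with widely separated exponents. The discriminant plays no part in these motivic results. The problem of finding a motivic form of the N\'emethi--Steenbrink theorem is raised in \cite{glm3}, and is left open there even when the discriminant lies in the coordinate axes.

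\bigskip

We solve this problem modulo rationally connected fibrations, in every dimension and for any number of functions. Let $\cR$ be the quotient of the Grothendieck ring of varieties in which a smooth projective family of rationally connected varieties is identified with its base. This is not a cohomological realization: over a point, $\cR$ has as a basis the birational classes of all non-uniruled varieties (Corollary \ref{free}).

Let $\bg:X\to\AA^p$ be a dominant morphism from a smooth variety. Assume for the moment that $\bg$ satisfies Thom's condition, as does any morphism defining an isolated complete intersection singularity. Choose \emph{any} embedded resolution of the union of $f^{-1}(0)$ and the discriminant. The Denef--Loeser formula reads $\cS_f=\sum_I(-1)^{|I|-1}[f_I:U_I\to\GM]$, where the $U_I$ are the normal torus bundles of the strata. Our main result, Theorem \ref{main}, is that in $\cR$
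\begin{equation}\tag{$\ast$}
\cS_{f\circ\bg}=\sum_{I\neq\emptyset}(-1)^{|I|-1}f_{I!}\,A_I ,
\end{equation}
where $A_I$ is the nearby fiber of $\bg$ along $U_I$, and that $A_I$ does not depend on the weights with which the stratum is approached. For an arbitrary dominant $\bg$ the same holds once the resolution makes the relative conormal space equidimensional. For a Thom morphism whose discriminant lies in the coordinate hyperplanes, all the $A_I$ are obtained from a single class, exactly as for separate variables (Corollary \ref{axes}).

This falls short of the question of \cite{glm3} in one respect. That question is asked in the Grothendieck ring with $\LL$ inverted, and we do not obtain $(\ast)$ in that ring; in $\cR$ one has $\LL=0$.

The proof replaces local topological triviality by a stable reduction theorem (Theorem \ref{stable}). The log canonical model of $\bg$ is a flat family with semi-log canonical fibers after a Kummer cover, \emph{with no further blow-up of the base}. For proper families of curves, a statement of this kind is due to de Jong and Oort \cite{djo}. Our argument adapts the Koszul complex method used by Zhang \cite{zh1} and Popa and Schnell \cite{ps} to produce zeros of one-forms. It relies on the vanishing theorem of \cite{ampw}, which also appears in work on the monodromy conjecture \cite{bsz}, and on the conormal geometry of \cite{sab}, \cite{hms}, \cite{bmm}. The second ingredient is that klt singularities are invisible in $\cR$ (Proposition \ref{klt}). Its proof follows the treatment of dual complexes by de Fernex, Koll\'ar and Xu \cite{dkx}. The use of nearby fibers modulo $\LL$ goes back to Nicaise and Shinder \cite{nsh}.

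\section{Preliminaries and birational set up}

\subsection{}\label{ring}
We work over $\CC$ and use the terminology of \cite{km}. A normal variety is \emph{of klt type} if locally it underlies a klt pair. The quotient of a klt variety by a finite group is of klt type \cite[5.20]{km}. For reducible varieties, birational maps are understood componentwise.

For a variety $T$, let $\cR_T$ be the quotient of $K_0({\rm Var}_T)$ by the relations $[P]=[B]$, where $P\to B$ is a smooth projective morphism of $T$-varieties with rationally connected fibers. We call $\dim P$ the dimension of the relation. Pullbacks $\phi^*$ and pushforwards $\phi_!$ are well defined, and we often omit the latter. We have $\LL=0$.

By noetherian induction, an element of $\cR_T$ is zero as soon as it vanishes over a dense open subset of every irreducible subvariety of $T$. By weak factorization \cite{akmw}, two smooth varieties which are projective over $T$ and birational over $T$ have the same class.

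\begin{prop}\label{klt}
Let $Y\to B$ be a surjective projective morphism of normal varieties with connected fibers. Assume there is a klt pair $(Y,\Theta)$ with $-(K_Y+\Theta)$ ample over $B$. If $Y'\to Y$ is a projective resolution, then $[Y']=[Y]=[B]$ in $\cR_B$.

In particular, two varieties of klt type which are projective over $T$ and birational over $T$ have the same class in $\cR_T$.
\end{prop}

\begin{proof}
We use induction on $n=\dim Y$. It suffices to prove $[Y']=[B]$, since the case $B=Y$ then gives the other assertions. Over a dense open subset of $B$, the morphism $Y'\to B$ is smooth with rationally connected fibers \cite{zh2}. So we fix an irreducible closed subset $Z\subsetneq B$ and prove the equality over a dense open subset of $Z$. We may shrink $B$ around the generic point of $Z$, so that $B$ is affine and $Z$ is smooth, and we may change the smooth model $Y'$.

\emph{Step 1. There is a $\QQ$-factorial $Y_2$, projective over $B$ and birational to $Y$, and a plt pair $(Y_2,E+\Theta_2)$, such that the prime divisor $E$ is the preimage of $Z$ and $-(K_{Y_2}+E+\Theta_2)$ is ample.}

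This is the construction of a Koll\'ar component, cf. \cite{xu}. Let $\rho:Y'\to Y$ be a log resolution of $\Theta$ on which the ideal of $Z$ generates $\cO(-G)$. We may assume that every component of $G$ dominates $Z$. Since $-\rho^*(K_Y+\Theta)$ is nef and big, we can write $K_{Y'}+\Xi+A\sim_\QQ0$, where $A$ is ample, $\Xi$ has coefficients less than $1$, $\rho_*\Xi\ge0$, and $\Xi$ and $G$ together have simple normal crossing support. Let $c>0$ be minimal such that $\Xi+cG$ has a component $E$ of coefficient $1$. After a small perturbation of $\Xi$ and $A$, this component is unique.

As $-G$ is base point free, $A-cG$ is ample. Let $A'$ be a general effective $\QQ$-divisor in its class, and put $\Theta_1=\rho_*(\Xi+cG+A')$. Then $K_Y+\Theta_1\sim_\QQ0$, and $(Y,\Theta_1)$ is lc with $E$ as its only lc place. For small $\epsilon>0$, the pair $(Y,(1-\epsilon)\Theta_1+\epsilon\Theta)$ is klt and log Fano over $B$, and $E$ has log discrepancy less than $1$. By \cite[1.4.3, 1.3.2]{bchm}, there is a $\QQ$-factorial model over $Y$ which contains $E$ and has no other exceptional divisor, and on it we can run a $(-E)$-MMP over $B$.

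This program does not contract $E$. Since $E$ is vertical, it ends with a model $Y_2$ on which $-E$ is nef. The fibers over $B$ are connected, so $E$ contains every fiber it meets. Thus $E$ is the preimage of $Z$. The pushforward of $\Xi+cG+A'$ to $Y_2$ is a plt boundary. If $H$ is ample on $Y_2$, the pushforward $A_2$ of $A'$ is $\QQ$-linearly equivalent to $\delta H+R$, with $\delta>0$ and $R\geq 0$ not containing $E$. Replacing $A_2$ by $(1-\epsilon)A_2+\epsilon R$ in this boundary gives $E+\Theta_2$.

By adjunction and the induction hypothesis, $[E]=[Z]$ in $\cR_Z$.

\emph{Step 2. If $Y''\to Y_2$ is a log resolution of $E+\Theta_2$ and $D$ is the reduced preimage of $E$, then $[D]=[E]$.}

This will finish the proof. Let $\Delta$ be the sum of $D$, the strict transform of $\Theta_2$, and $1-\epsilon$ times the exceptional divisors not in $D$. Subtracting from $\Delta$ a small multiple of the pullback of $E$ gives a klt boundary, so a $(K_{Y''}+\Delta)$-MMP with scaling over $Y_2$ terminates \cite{bchm}. It contracts all exceptional divisors, and hence ends with the $\QQ$-factorial variety $Y_2$. It remains to see that one step, with extremal contraction $\phi$ onto a variety $Q$, does not change the class of the reduced part of the boundary. Call this part $D$ before the step and $D^+$ after it.

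The pairs are dlt, so $[D]=\sum_\Sigma(-1)^{{\rm codim}\,\Sigma-1}[\Sigma]$, summed over the lc centers $\Sigma$, which are of klt type \cite[4.16, 4.19]{k13}. The same holds for $D^+$. By \cite[Theorem 11.1]{fuj}, $R^1\phi_*\mathcal I_\Sigma=0$. Hence $\phi(\Sigma)$ is normal and $\Sigma\to\phi(\Sigma)$ has connected fibers. By adjunction, \cite[2.43]{km} and induction, $[\Sigma]=[\phi(\Sigma)]$ in $\cR_Q$. Each lc center of the new pair is the birational transform of some $\Sigma$, so by induction its class is also $[\phi(\Sigma)]$.

Therefore $[D]$ and $[D^+]$ are the classes of two integer-valued constructible functions on $Q$. Their values at a point are the Euler characteristics of the dual complexes of $D$ and $D^+$ over a small Zariski neighborhood of that point. Now $D$ is the support of an effective $\phi$-numerically trivial divisor, the pullback of $E$. In this situation the first complex collapses onto the second \cite[Theorem 19, Corollary 22]{dkx}. So the two functions agree.
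\end{proof}

The next statement is not needed for the main theorem, but it tells what an equality in $\cR$ means.

\begin{cor}\label{free}
The group $\cR_\CC$ is free on the birational classes of non-uniruled irreducible varieties. The class of a smooth connected projective variety is that of the base of its maximal rationally connected fibration.
\end{cor}

\begin{proof}
Let $\bar P\to\bar B$ be a surjective morphism of smooth connected projective varieties with rationally connected general fiber. We claim that $[\bar P]=[\bar B]$ in $\cR_{\bar B}$. This is clear if the morphism is birational. Otherwise $\bar P$ is birational to a Mori fiber space over $\bar B$ \cite{bchm}, whose base is of klt type \cite{fuj2}, and we conclude by Proposition \ref{klt} and induction. The proofs show moreover that, over a nowhere dense closed subset of $\bar B$, only relations of dimension less than $\dim\bar P$ are used.

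By \cite{ll} and \cite{ghs}, the rule in the statement defines a homomorphism $\mu$ from $K_0({\rm Var}_\CC)$ onto the free group in question. Consider a relation $[P]=[B]$. After stratifying $B$, we can compactify it to $\bar P\to\bar B$ as above. Then $\mu[\bar P]=\mu[\bar B]$ by \cite{ghs}, and the difference of the boundaries is a combination of relations of smaller dimension. By induction, $\mu$ factors through $\cR_\CC$. By the claim, $\cR_\CC$ is generated by one smooth projective model of each non-uniruled class. So $\mu$ induces an isomorphism.
\end{proof}

\subsection{}\label{near}
Let $\tau\neq0$ be a function on an irreducible variety $V$. For $M\geq 1$ put $V_M=\{(v,t)\in V\times\AA^1\mid\tau(v)=t^M\}$. Let $P\to V_M$ be projective and birational, with $P$ of klt type. By Proposition \ref{klt}, the class in $\cR_V$ of the fiber of $P$ over $t=0$ does not depend on $P$.

We may take for $P$ the normalized pullback of a log resolution of $\tau$, which has quotient singularities. If $M$ is divisible by all the multiplicities, the fiber is the disjoint union of the usual \'etale covers $\tilde E_I^\circ$ of the strata \cite{dl}. So for sufficiently divisible $M$ we get a well defined class $\psi_\tau(V)\in\cR_V$. It is the image of the Denef--Loeser expression $\sum_I(1-\LL)^{|I|-1}[\tilde E_I^\circ]$.

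For a function $F\neq0$ on a smooth connected variety $X$, we record the monodromy by a morphism to $\GM$, as in \cite{glm2}. With $\lambda$ the coordinate on $\GM$, set
\[
\cS_F=\psi_{F/\lambda}(X\times\GM)\in\cR_{X\times\GM}.
\]
This is the image in $\cR$ of the usual formula for the motivic Milnor fiber of $F$ in terms of a resolution.

\subsection{}\label{torus}
Let $P\to Z$ be a torsor under a torus of dimension $k$. Let a finite abelian group $\Gamma$ act on $P$, commuting with the torus. Then
\[
[P/\Gamma]=(-1)^k[Z/\Gamma]\quad\text{in }\cR_{Z/\Gamma}.
\]
Indeed, on a connected piece of $Z$ with constant stabilizer, the stabilizer acts on $P$ through a finite subgroup of the torus. So $P/\Gamma\to Z/\Gamma$ is piecewise a torsor under a split torus of dimension $k$.

\subsection{}\label{van}
Let $Y$ be smooth and projective of dimension $d$, let $D$ be a simple normal crossing divisor, and let $L$ be an ample $\QQ$-divisor whose fractional part is supported in $D$. The main theorem of \cite{ampw} states that
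\begin{equation}\label{v1}
H^q\bigl(Y,\Omega^i_Y(\log D)(-\lceil L\rceil)\bigr)=0\quad\text{for }i+q<d.
\end{equation}
By Serre duality,
\begin{equation}\label{v2}
H^q\bigl(Y,\Omega^i_Y(\log D)(\lceil L\rceil-D)\bigr)=0\quad\text{for }i+q>d.
\end{equation}
The vanishing (\ref{v2}) still holds if $Y$ is only projective over an affine variety $V$. To see this, compactify $V$ with an ample divisor $H$ at infinity. Compactify $Y$ over it so that $D$ and the divisor at infinity have simple normal crossings and $L$ extends to an ample $\bar L$. Apply (\ref{v2}) to $\bar L+kH$ and pass to the direct limit over $k$.

\section{Stable reduction along the discriminant}

\subsection{}\label{adapted}
Let $X$ be smooth and connected of dimension $d$, and let $\bg:X\to\AA^p$ be dominant. Consider a birational morphism $\sigma:S\to\AA^p$ with $S$ smooth, and a simple normal crossing divisor $C\subset S$ such that $\sigma$ is an open immersion on $S\setminus C$. Put $U=\bg^{-1}(\sigma(S\setminus C))$, and view $U$ as a subvariety of $X\times S$. We say that $(S,C)$ is \emph{adapted} to $\bg$ if the following two conditions hold.
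\begin{itemize}
\item The morphism $\bg$ is smooth on $U$.
\item Let $W_S\subset T^*X\times S$ be the closure of the subbundle of $T^*U$ spanned by $dg_1,\dots,dg_p$. Then the fibers of $W_S\to S$ have dimension at most $d$.
\end{itemize}
Note that $\dim W_S=d+p$. The second condition does not involve $C$ and is preserved under further blow-ups. It can always be achieved by flattening, cf. \cite{sab}.

If it already holds for $S=\AA^p$, then $\bg$ is said to be \emph{without blow-up} (in codimension zero) \cite{hms}. In that case every embedded resolution of a hypersurface containing the critical values is adapted. This applies to morphisms with a Thom stratification, since each fiber of $W_{\AA^p}$ then lies in a finite union of conormal varieties. It applies to flat morphisms whose fibers have isolated singularities. It also applies to functions in separate variables, since $W_{\AA^p}$ is then a product.

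Fix an adapted pair. By a \emph{chart} we mean an open subset of $S$ with \'etale coordinates $u_1,\dots,u_p$ in which $C=\{u_1\cdots u_r=0\}$. When $S$ is a chart, let $W^\sharp$ be the closure in $T^*(X\times S)\times\AA^r$ of the set of $(x,\beta,s)$ with $x\in U$ and
\[
\beta|_{T_xU}=\sum_{j\le r}s_j\,du_j/u_j .
\]
The following lemma is close to results of \cite{bmm}.

\begin{lem}\label{integral}
For $j\le r$, the function $s_j$ vanishes at every point of $W^\sharp$ where $u_j$ vanishes.
\end{lem}

\begin{proof}
Put $\theta_j=du_j/u_j$ for $j\le r$ and $\theta_j=du_j$ for $j>r$. On the normalization $\tilde W$ of $W_S$, the Liouville form of $T^*X$ can be written $\sum a_j\theta_j$, where the $a_j$ are regular above $S\setminus C$.

Let $P$ be a prime divisor of $\tilde W$ above $C$. By the bound on fiber dimensions, $P$ dominates a component of $C$, say of $\{u_1=0\}$. At a general point of $P$ the $\theta_j$ are then part of a basis of $\Omega^1_{\tilde W}(\log P)$, and only $\theta_1$ has a nonzero residue. The Liouville form is regular. Hence all the $a_j$ are regular along $P$, and $a_1$ vanishes on $P$. By normality the $a_j$ are regular everywhere, and $a_j$ vanishes on $\{u_j=0\}$ for $j\le r$.

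Write the $T^*S$-component of $\beta$ as $\sum\zeta_jdu_j$. Then $W^\sharp$ is the image of the finite morphism from $\tilde W\times\AA^p_\zeta$ given by $s_j=a_j+\zeta_ju_j$. The lemma follows.
\end{proof}

\subsection{}\label{lc}
Let $V$ be the normalization of the closure of $U$ in $X\times S$. Take a log resolution $Y'\to V$ which is an isomorphism over $U$, with reduced boundary $D'=Y'\setminus U$. In a chart, $K_{Y'}+D'$ is $\QQ$-linearly equivalent to the klt divisor $K_{Y'}+D'-\epsilon\,\dv(u_1\cdots u_r)$. So by \cite{bchm} it has a log canonical model $(Y,D)$ over $V$. Thus $Y\to V$ is projective and is an isomorphism over $U$, the reduced divisor $D$ is $Y\setminus U$, the pair $(Y,D)$ is lc, and $K_Y+D$ is ample over $V$.

\begin{prop}\label{key}
Every irreducible component of $D$ dominates a component of $C$.
\end{prop}

\begin{proof}
Suppose that the image in $S$ of a component $E$ of $D$ has codimension at least $2$. Shrink $X$ and $S$ around the image of the generic point of $E$, so that both are affine with \'etale coordinates. If the image of $E$ lies in only one component of $C$, add to $C$ a smooth transverse hypersurface containing it. In doing so we shrink $U$ but keep the pair $(Y,D)$. We may thus assume that $S$ is a chart and that $N_j=\ord_E(u_j)$ is positive for $j=1,2$, with $r\ge2$.

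Let $\omega$ be a nowhere vanishing $d$-form on $X$, and use it to define canonical divisors. Choose a log resolution $\mu:Y'\to Y$ of $Y\setminus U$ which is an isomorphism over $U$, and which has an effective exceptional divisor $G$ with $-G$ relatively ample. Put $D'=Y'\setminus U$, and write $E$ also for its strict transform. For small $\epsilon>0$ the $\QQ$-divisor
\[
L=\mu^*(K_Y+D)-\epsilon G
\]
is ample and supported in $D'$. Since $(Y,D)$ is lc, $L\le K_{Y'}+D'$, with equality along $E$. So $\omega$ is a global section of $\Omega^d_{Y'}(\log D')(-\lceil L\rceil)$ which does not vanish along $E$.

Put $m=d+p$ and $\mathcal T=T^*(X\times S)\times\AA^r=X\times S\times\AA^{m+r}$. Let $\pi:Y'\times\AA^{m+r}\to\mathcal T$ be the natural projective morphism. On its source consider the logarithmic form
\[
\alpha=\sum_{j\le r}s_j\,du_j/u_j-\beta
\]
and the two complexes, in degrees $0,\dots,d$ and with differential $\alpha\wedge$, obtained from the pullbacks of
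\[
\cK^i=\Omega^i_{Y'}(\log D')(-\lceil L\rceil),\qquad
\cK'^{\,i}=\Omega^i_{Y'}(\log D')(\lceil L\rceil-D').
\]

\emph{Step 1. The sheaf $R^d\pi_*\cK$ is supported in $W^\sharp$.}

Both complexes are exact outside the zero locus of $\alpha$. The part of this locus above $U$ maps into $W^\sharp$. Consider the part above an open stratum of $D'$. There the residues of $\alpha$ vanish, which confines $s$ to a proper linear subspace of $\AA^r$. For fixed such $s$, the form $\sum s_jdu_j/u_j$ restricts to a closed form on the stratum. On the zero locus its pullback equals that of the Liouville form of $T^*(X\times S)$. The image in $T^*(X\times S)$ is therefore isotropic, so of dimension at most $m$.

Hence, outside $W^\sharp$, the cohomology sheaves of $R\pi_*\cK'$ have support of dimension at most $m+r-1$, that is, of codimension at least $m+1$. By (\ref{v2}) they vanish in degrees greater than $d$. Grothendieck duality gives
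\[
R\pi_*\cK\simeq R\mathcal Hom(R\pi_*\cK',\cO_{\mathcal T})[m-2d].
\]
Outside $W^\sharp$, the right hand side lives in degrees at least $(m+1)-d-(m-2d)=d+1$. This proves the claim.

\emph{Step 2. The residue of $\omega$ along $E$.}

Let $s^0=(N_2,-N_1,0,\dots,0)$, and let $Z$ be the image of $E$ in $X\times S$. By Lemma \ref{integral}, $W^\sharp$ is disjoint from $Z\times\AA^m\times\{s^0\}$. So there is a function on the affine variety $\mathcal T$ which equals $1$ on this set and kills the class of $\omega$ in $\mathbb H^d(\cK)$.

Let $z=\dim Z$. Choose $z$ of the coordinates of $X\times S$, say $t_1,\dots,t_z$, which are \'etale coordinates on a dense open subset $Z^\circ$ of $Z$. Put $D_E=(D'-E)|_E$. Shrink $Z^\circ$ so that $(E,D_E)$ has simple normal crossings relative to it, and replace $E$ by its part above $Z^\circ$. Specialize to $s=s^0$ and $\beta=\sum b_i\,dt_i$. The form $\alpha^0=\sum s_j^0du_j/u_j$ has no residue along $E$. So, up to sign, the residue defines a morphism from $\cK$ to the complex $\mathcal F$ shifted by one, where
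\[
\mathcal F=\Bigl(\Omega^\bullet_E(\log D_E)(-\lceil L\rceil)\otimes\CC[b_1,\dots,b_z],\ \ \bigl(\alpha^0-\textstyle\sum b_idt_i\bigr)\wedge\Bigr).
\]
The function chosen above acts as $1$ on $\mathcal F$. Therefore the class of ${\rm Res}_E\,\omega$ in $\mathbb H^{d-1}(\mathcal F)$ is zero.

Let $\mathcal G\subset\mathcal F$ be the subcomplex of multiples of $dt=dt_1\wedge\dots\wedge dt_z$ which do not involve $b$. Filter $\mathcal F$ by the degree in $b$ minus the degree of the form. The graded differential is wedge product with $-\sum b_idt_i$. Its cohomology is $\mathcal G$, because the $dt_i$ are part of a local basis of $\Omega^1_E(\log D_E)$. So the inclusion of $\mathcal G$ is a quasi-isomorphism.

Divide by $dt$ and restrict to a general fiber $F$ of $E\to Z^\circ$. This fiber is smooth and projective, of dimension $n=d-1-z$. We find that the nonzero section $({\rm Res}_E\,\omega)/dt$ of $\Omega^n_F(\log D_E|_F)(-\lceil L\rceil)$ has zero class in
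\[
\mathbb H^n\bigl(F,(\Omega^\bullet_F(\log D_E|_F)(-\lceil L\rceil),\alpha^0\wedge)\bigr).
\]
But $L$ has an integer coefficient along $E$, so (\ref{v1}) applies on $F$. It shows that the sections of the last term inject into this hypercohomology group, a contradiction.
\end{proof}

\subsection{}\label{kummer}
Assume $S$ is a chart. Let $N$ be a common multiple of the nonzero orders of $u_1,\dots,u_r$ along the components of $D$. Let $S_1\to S$ be the cover given by $w_j^N=u_j$ for $j\le r$, with group $\Gamma=\mu_N^r$. Let $Y_1$ be the normalization of $Y\times_SS_1$, so that $Y_1/\Gamma=Y$.

\begin{theorem}\label{stable}
The morphism $Y_1\to S_1$ is locally stable: it is flat, $K_{Y_1}$ is $\QQ$-Cartier, and the fibers are semi-log canonical. The fibers are also Cohen--Macaulay. If $T\to S_1$ is a morphism from a smooth variety, no component of which lies above $C$, then $Y_1\times_{S_1}T$ is klt.
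\end{theorem}

\begin{proof}
We work near a point of $S$. We may discard the components of $C$ which miss it, and assume that it is the only common zero of $u_1,\dots,u_p$.

Let $(Y^+,D^+)$ be the model attached to the adapted pair $(S,\{u_1\cdots u_p=0\})$. It agrees with $Y$ where $u_{r+1}\cdots u_p\neq0$. It also agrees with $Y$ above $S\setminus C$, where $\bg$ is smooth. By Proposition \ref{key}, neither model has a divisor above the remaining set, which has codimension $2$. So $Y$ and $Y^+$ are isomorphic in codimension one, and $D^+$ corresponds to $D+\dv(u_{r+1}\cdots u_p)$. Both log canonical divisors are ample over $V$, hence $Y^+=Y$.

Put $w_j=u_j$ for $j>r$. The finite cover $Y_1\to Y$ is \'etale outside $D$, so $Y_1$ is lc with the reduced preimage of $D^+$ as boundary. By Proposition \ref{key}, only one of the $u_j$ vanishes along any given component of $D^+$. By the choice of $N$ and Abhyankar's lemma, the corresponding $w_j$ vanishes to order one above that component. Thus
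\[
\bigl(Y_1,\dv(w_1\cdots w_p)\bigr)\quad\text{is lc.}
\]
Since $Y_1$ is smooth outside this Cartier divisor, it is klt, and hence Cohen--Macaulay. If a sum of $p$ Cartier divisors is an lc boundary, their intersection has codimension at least $p$ \cite[18.22]{k92}. So $Y_1\to S_1$ is flat along $\{w=0\}$, with Cohen--Macaulay fiber.

For such a morphism, log canonicity of the displayed pair is equivalent to local stability along the fiber \cite[Theorem 4.54]{k23}. Finally, local stability is preserved by base change, and a locally stable family over a smooth base with smooth generic fiber has klt total space \cite[Corollary 4.56]{k23}.
\end{proof}

\section{Composition with a morphism}

\subsection{}\label{setup}
Let $f$ be a nonzero polynomial in $p$ variables. Let $(S,C)$ be adapted to $\bg$, with $\sigma$ projective and $(f\circ\sigma)^{-1}(0)\subset C$. Write $\dv(f\circ\sigma)=\sum_{i\in J}m_iC_i$ with $m_i>0$. For a nonempty subset $I$ of $J$, put
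\[
S_I=S\setminus\bigcup_{j\in J\setminus I}C_j,\qquad C_I^\circ=S_I\cap\bigcap_{i\in I}C_i .
\]
Let $U_I\to C_I^\circ$ be the fiber product of the punctured normal bundles of the $C_i$, $i\in I$. Let $f_I:U_I\to\GM$ be the initial form of $f\circ\sigma$. If $u_i$ is a local equation of $C_i$ and $f\circ\sigma=\varepsilon\prod_{i\in I}u_i^{m_i}$ with $\varepsilon$ a unit, then $f_I(z,c)=\varepsilon(z)\prod c_i^{m_i}$.

Choose positive integer weights $a_i$, $i\in I$. Let $\cD_I$ be the variety of triples $(z,c,\tau)$, where $z\in S_I$, $\tau\in\AA^1$, and the $c_i$ are nonzero vectors in the fibers of the $\cO(C_i)$ at $z$, such that
\[
u_i(z)=c_i\,\tau^{a_i}\qquad(i\in I).
\]
It is smooth, its fiber over $\tau=0$ is $U_I$, and its part above $S\setminus C$ is $(S\setminus C)\times\GM$. Let $\cX_I$ be the closure of $U\times\GM$ in $X\times\cD_I$. The \emph{nearby fiber of $\bg$ along $U_I$} is
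\[
A_I=\psi_\tau(\cX_I)\in\cR_{X\times U_I}.
\]

\begin{theorem}\label{main}
The class $A_I$ does not depend on the weights $a_i$, and
\[
\cS_{f\circ\bg}=\sum_{\emptyset\neq I\subset J}(-1)^{|I|-1}f_{I!}\,A_I
\qquad\text{in }\cR_{X\times\GM}.
\]
\end{theorem}

\begin{proof}
Throughout, $M$ is sufficiently divisible. Let $(Y,D)$ be as in \ref{lc}, and let $P$ be the normalization of
\[
\{f\circ\bg=\lambda t^M\}\subset Y\times\GM\times\AA^1 .
\]
It is finite over $Y\times\GM$ and \'etale outside $D$. So it is lc with the reduced preimage of $D$ as boundary. This boundary is the support of an effective Cartier divisor and has smooth complement, hence $P$ is of klt type. Since $Y\to X$ is projective and birational, \ref{near} gives $\cS_{f\circ\bg}=\sum_I[P_I]$, where $P_I$ is the part of $P$ above $C_I^\circ$. We shall prove that
\begin{equation}\label{loc}
f_{I!}A_I=(-1)^{|I|-1}[P_I]\qquad\text{in }\cR_{X\times C_I^\circ\times\GM}.
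\end{equation}

This equality and the independence of the weights are both local on $C_I^\circ$. We may therefore replace $S$ by a chart contained in $S_I$ in which $I=\{1,\dots,k\}$, and use the notation of \ref{kummer}. Let $Z\subset Y_1$ be the $\Gamma$-variety $\{w_1=\dots=w_k=0\}$.

We first compute $A_I$. The variety
\[
T=\bigl\{(z,b,t)\in S_1\times\GM^k\times\AA^1\bigm| w_i(z)=b_i\,t^{a_iM/N}\text{ for }i\le k\bigr\}
\]
is smooth. Let $\Gamma$ act on $b_i$ as it does on $w_i$. By Theorem \ref{stable}, $(Y_1\times_{S_1}T)/\Gamma$ is of klt type. The formulas $c_i=b_i^N$ and $\tau=t^M$ define a projective birational morphism from it to $(\cX_I)_M$. By \ref{near},
\begin{equation}\label{AI}
A_I=[(Z\times\GM^k)/\Gamma],\qquad c_i=b_i^N .
\end{equation}
The right hand side does not involve the weights.

We now compute $P_I$. Let $T'$ be the normalization of
\[
\Bigl\{\varepsilon\prod_{i\le k}w_i^{Nm_i}=\lambda t^M\Bigr\}\subset S_1\times\GM\times\AA^1 .
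\]
The morphism $Y_1\to S_1$ is flat, with reduced Cohen--Macaulay fibers and smooth generic fiber. So $Y_1\times_{S_1}T'$ is normal by Serre's criterion, and $P$ is its quotient by $\Gamma$.

Let $n$ be the greatest common divisor of the $Nm_i$, and let $\chi(b)=\prod b_i^{Nm_i/n}$. The function $y=\chi(w)/t^{M/n}$ on $T'$ satisfies $\lambda=\varepsilon y^n$, so it is a unit. Since $\chi$ is a primitive character, the hypersurface $\chi(w)=y\,t^{M/n}$ is unibranch along $w_1=\dots=w_k=0$. Hence $y$ identifies the part of $T'$ above this locus with the product of the locus and $\GM$. It follows that
\[
[P_I]=[(Z\times\GM)/\Gamma],\qquad\lambda=\varepsilon y^n,
\]
where $\Gamma$ acts on $y$ through $\chi$. In (\ref{AI}) the function $f_I$ is $\varepsilon\chi(b)^n$. As $\chi:\GM^k\to\GM$ is a torsor under a torus of dimension $k-1$, (\ref{loc}) follows from \ref{torus}.
\end{proof}

\subsection{}
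We turn to the case singled out in \cite{glm3}. Assume that $\bg$ is without blow-up and is smooth where $g_1\cdots g_p\neq0$. Let $y_1,\dots,y_p$ be the coordinates of $\AA^p$, and let $i$ be the inclusion of $X_0=\bg^{-1}(0)$ in $X$. The pair $(\AA^p,\{y_1\cdots y_p=0\})$ is adapted. Let
\[
A\in\cR_{X_0\times\GM^p}
\]
be the nearby fiber of the family $g_j=c_j\tau^{a_j}$, $1\le j\le p$. By Theorem \ref{main} for $f=y_1\cdots y_p$, it does not depend on the weights.

Extend $A$ to a class $\bar A\in\cR_{X_0\times\AA^p}$ as follows. For $K\subset\{1,\dots,p\}$, its restriction to the coordinate torus $\GM^K$ is $(-1)^{p-|K|}$ times the pushforward of $A$ by the projection $\GM^p\to\GM^K$.

Given $f$ with $f(0)=0$, let $\sigma$ be a log resolution of $y_1\cdots y_pf$ which is an isomorphism outside $f^{-1}(0)$. Let $h_I$ be the morphism to $\AA^p$ given by the initial forms of the $y_j\circ\sigma$, defined on the part of $U_I$ above the origin. The data $f_I$ and $h_I$ depend only on $f$ and $\sigma$.

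\begin{cor}\label{axes}
In $\cR_{X_0\times\GM}$ one has
\[
i^*\cS_{f\circ\bg}=\sum_{\emptyset\neq I\subset J}(-1)^{|I|-1}f_{I!}\,h_I^*\bar A .
\]
\end{cor}

\begin{proof}
Apply \ref{kummer} to $(\AA^p,\{y_1\cdots y_p=0\})$, and let $Z$ be the fiber of $Y_1$ over the origin. By (\ref{AI}), $A=[(Z\times\GM^p)/\Gamma]$. By \ref{torus}, $\bar A=[(Z\times\AA^p)/\Gamma]$, mapped to $\AA^p$ by $N$-th powers.

On $\cD_I$ write $y_j\circ\sigma=\tau^{e_j}h_j$, with $e_j=\sum_{l\in I}a_l\,\ord_{C_l}(y_j)$. Locally, each $h_j$ is either a unit or an equation of the strict transform of $\{y_j=0\}$. These equations together with $\tau$ are part of a coordinate system. So the cover $T$ of $\cD_I$ defined by $t^M=\tau$ and $b_j^N=h_j$ is smooth. It maps equivariantly to $S_1$ by $w_j=b_jt^{e_jM/N}$.

By Theorem \ref{stable} and \ref{near}, $A_I$ is the class of the fiber over $t=0$ of $(Y_1\times_{S_1}T)/\Gamma$. Above the origin of $\AA^p$, this fiber is the pullback of $(Z\times\AA^p)/\Gamma$ by $h_I$. Now apply Theorem \ref{main}.
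\end{proof}

\subsection{}
When the $g_j$ have separate variables, $Y_1$ is a product and $A$ is the external product of the $\cS_{g_j}$. Corollary \ref{axes} thus says that the rule for separate variables remains valid in $\cR$ once this product is replaced by $A$.

The condition on the conormal space cannot be dropped. The morphism $\bg(x,y)=(x,xy)$ is smooth where $g_1\neq0$, but its nearby fiber is nonzero for the weights $(1,1)$ and zero for the weights $(2,1)$.

\end{document}
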